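\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Et}{\widetilde{\mathbb E}}
\newcommand{\Eh}{\widehat{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\signum}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The constant in the variance inequality]{The constant in the variance inequality on projections of the $\ell_p^n$ balls and on symmetric convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52A23, Secondary 60E15}

\begin{abstract}
We prove that, for $n$ larger than an absolute constant and all $1\leq p\leq\infty$, a random vector uniformly distributed on any hyperplane projection of the unit ball of $\ell_p^n$ satisfies
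$$
\Var|X|^2\leq C\max_{|\xi|=1}\E\langle X,\xi\rangle^2\,\E|X|^2
$$
with $C=1$. This value is optimal, and we also find the asymptotically optimal value for each $p$. We then prove the inequality with $C=\frac{11}{2}$ for every symmetric log-concave random vector in every dimension, which covers projections of any codimension. For that class the constant known so far was $8$, and no constant below $5$ is possible.
\end{abstract}

\maketitle

\section{Introduction and notations}

A random vector $X$ in $\R^n$ is log-concave when its density has the form $e^{-V}$ with $V:\R^n\to(-\infty,\infty]$ convex, and it is symmetric when $X$ and $-X$ have the same law. For a centered $X$ we write $M_X$ for its covariance matrix and
$$
\lambda_X^2=\max_{\xi\in S^{n-1}}\E\langle X,\xi\rangle^2 .
$$
We call $X$ isotropic if it is centered and $M_X=I$. The general variance conjecture, considered in \cite{AB1}, asked for an absolute constant $C$ such that all centered log-concave random vectors satisfy
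\begin{equation}\label{variance}
\Var|X|^2\leq C\lambda_X^2\,\E|X|^2 .
\end{equation}
Its isotropic case goes back to \cite{ABP} and \cite{BK}, and it is a special case of the spectral gap conjecture of Kannan, Lov\'asz and Simonovits \cite{KLS}.

Inequality \eqref{variance} was first obtained for particular families, among them unconditional bodies \cite{K}, hyperplane projections of $B_1^n$ and $B_\infty^n$ \cite{AB1}, and further projections of the cube \cite{ABe}. Here $B_p^n$ is the unit ball of $\ell_p^n$. Alonso-Guti\'errez and Bastero \cite{AB2} proved it for the uniform measure on hyperplane projections of $B_p^n$, with constant $C\log(1+p)$ if $p\leq n$ and with an unspecified absolute constant if $p>n$.

The conjectures have since been settled. Klartag and Lehec \cite{KL} proved the isotropic case of \eqref{variance}. Chen and Klartag \cite{CK} found its best constant, which is $8$. Letwin \cite{L} (see also Bizeul \cite{Bi}) proved that
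\begin{equation}\label{eight}
\Var\langle BX,X\rangle\leq 8\tr\big((BM_X)^2\big)
\end{equation}
for every centered log-concave $X$ and every symmetric matrix $B$, which gives \eqref{variance} with $C=8$. The Kannan--Lov\'asz--Simonovits conjecture was proved in October 2026 (see \cite{BaKa}, \cite{BKL} and the account in \cite{KL2}); the Poincar\'e constant $25$ of \cite{BaKa} gives $C=100$. So the logarithm in \cite{AB2} is known to be unnecessary, and what remains is the value of the constant. The equality case of \eqref{eight} given by one-sided exponential variables is not symmetric. Still, we know of no constant smaller than $8$ in the literature, either for symmetric vectors or for all the hyperplane projections of the balls $B_p^n$.

Our first result gives the optimal constant for these projections in high dimension. Let
$$
\kappa(p)=\frac{\Gamma(1/p)\,\Gamma(5/p)}{\Gamma(3/p)^2}-1-\frac4p,\qquad \kappa(\infty)=\frac45 .
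$$
We have $\kappa(1)=1$, $\kappa(2)=0$ and, as we will see, $\kappa(p)<1$ for $p>1$. Up to normalization, $\kappa(p)$ is the variance in the central limit theorem for the Euclidean norm on $B_p^n$ itself (see \cite{APT}).

\begin{thm}\label{hyperplanes}
There are absolute constants $C$ and $n_0$ with the following property. Let $n\geq2$, $1\leq p\leq\infty$, $\theta\in S^{n-1}$, $H=\theta^\perp$, and let $X$ be uniformly distributed on $P_H(B_p^n)$.
\begin{itemize}
\item[a)] We have
$$
\left|(n-1)\frac{\Var|X|^2}{(\E|X|^2)^2}-\kappa(p)\right|\leq\frac Cn .
$$
In particular, $\Var|X|^2\leq\left(\kappa(p)+\frac Cn\right)\lambda_X^2\,\E|X|^2$.
\item[b)] If $n\geq n_0$, then
$$
\Var|X|^2\leq\frac{(\E|X|^2)^2}{n-1}\leq\lambda_X^2\,\E|X|^2 .
$$
\end{itemize}
\end{thm}

For a coordinate hyperplane, $P_H(B_p^n)=B_p^{n-1}$ and $\E|X|^2=(n-1)\lambda_X^2$. Hence, by a), the constant $\kappa(p)$ cannot be lowered for any $p$, and the constant $1$ in b) is optimal.

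Our second result has no restriction on the dimension. It applies to all projections and central sections of $B_p^n$, and indeed to all symmetric convex bodies.

\begin{thm}\label{symmetric}
Let $X$ be a symmetric log-concave random vector in $\R^n$ and let $B$ be a symmetric matrix. Then
$$
\Var\langle BX,X\rangle\leq\frac{11}{2}\tr\big((BM_X)^2\big).
$$
In particular,
$$
\Var|X|^2\leq\frac{11}{2}\tr(M_X^2)\leq\frac{11}{2}\lambda_X^2\,\E|X|^2 .
$$
On the other hand, \eqref{variance} fails for each $C<5$ on some orthogonal projection of some $B_1^N$.
\end{thm}

\begin{cor}\label{bodies}
If $X$ is isotropic and uniformly distributed on a symmetric convex body in $\R^n$, then
$$
\Var|X|^2\leq\frac{n(3n^2+13n+22)}{2(n+3)(n+4)}<\frac32\,n .
$$
\end{cor}

Without symmetry, the sharp bound in this corollary is attained by the simplex and is asymptotic to $4n$ \cite{CK}. The cross-polytope gives $(1+o(1))n$.

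Two questions are left open. We expect the best constant in Theorem \ref{symmetric} to be $5$, the value for independent two-sided exponential variables, but we only place it in $[5,\frac{11}2]$. We also expect \eqref{variance} with $C=1$ for hyperplane projections of $B_p^n$ in every dimension. We have not computed $n_0$, and for $n<n_0$ the explicit constant we provide is $\frac{11}2$.

Section \ref{Preliminaries} collects the known facts that we need. Section \ref{Estimates} contains the estimates behind Theorem \ref{hyperplanes}, which is proved in Section \ref{ProofHyperplanes}. Theorem \ref{symmetric} and its corollary are proved in Section \ref{ProofSymmetric}, which does not use the two sections before it. The letters $c,C$ and the constants in $O(\cdot)$ are absolute. For matrices, $\langle A,B\rangle=\tr(A^TB)$, $\|A\|^2=\langle A,A\rangle$, and $A\succeq0$ means that $A$ is positive semidefinite.

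\section{Preliminaries}\label{Preliminaries}

Let $1\leq p<\infty$ and let $G=(g_1,\dots,g_n)$ consist of independent copies of a variable $g$ with density $e^{-|t|^p}/(2\Gamma(1+1/p))$. Put
$$
S=\|G\|_p,\qquad y=|g|^{p-1}\signum(g),\qquad \psi=\Big|\sum_{i=1}^n\theta_iy_i\Big|,\qquad \Et F=\frac{\E F\psi}{\E\psi},
$$
where $y_i$ is the copy of $y$ built from $g_i$. We use the following facts, which come from the method of Barthe and Naor \cite{BaN} and are stated in \cite[Sections 2 and 3]{AB2}. The vector $G/S$ is independent of $S$, and
$$
\E|g|^\alpha=\frac{\Gamma((\alpha+1)/p)}{\Gamma(1/p)},\qquad \E S^\alpha=\frac{\Gamma((n+\alpha)/p)}{\Gamma(n/p)}\qquad(\alpha\geq0).
$$
If $X$ is uniform on $P_H(B_p^n)$, then $\E f(X)=\Et f(P_H(G/S))$.

Each fixed moment of $|g|$ is bounded above and below uniformly in $p$. We write
$$
d=n-1,\qquad\sigma^2=\E g^2,\qquad h=g^2-\sigma^2,\qquad A=\sum_{i=1}^nh_i,\qquad T=\langle G,\theta\rangle .
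$$
Then $|P_HG|^2=n\sigma^2+A-T^2$ and $\E h^2=(\kappa(p)+4/p)\sigma^4$. Let $m$ and $v$ be the mean and the variance of $|P_HG|^2$ under $\Et$. Since $\psi$ is homogeneous of degree $p-1$ in $G$, independence gives $\Et|P_HG|^k=\E|X|^k\,\E S^{p-1+k}/\E S^{p-1}$. Therefore
\begin{equation}\label{ratio}
\frac{\Var|X|^2}{(\E|X|^2)^2}=\frac1\beta\Big(1+\frac{v}{m^2}\Big)-1,\qquad
\beta=\frac{\Gamma(1+\frac dp)\,\Gamma(1+\frac{d+4}p)}{\Gamma(1+\frac{d+2}p)^2}.
\end{equation}

\begin{lemma}\label{gamma}
For $p\geq1$ we have $\kappa(p)\leq\frac45+\frac1{5p}$ and $\beta=1+\frac4{pd}+O(d^{-2})$. For $1\leq p\leq2$,
$$
\beta=1+\frac4{pd}+\Big(\frac8{p^2}-\frac8p-2\Big)\frac1{d^2}+O(d^{-3}).
$$
\end{lemma}

\begin{proof}
Let $\Psi=(\log\Gamma)''$. Then
$$
\log\beta=\frac4{p^2}\int_0^1\!\!\int_0^1\Psi\Big(1+\frac{d+2s+2t}{p}\Big)\,ds\,dt .
$$
Since $\frac1{x+1}\leq\Psi(1+x)\leq\frac1x$, we get $\frac4{p(d+p+4)}\leq\log\beta\leq\frac4{pd}$, and these bounds differ by at most $20/d^2$. For $p\leq2$, the expansion $\Psi(1+x)=\frac1x-\frac1{2x^2}+O(x^{-3})$ gives $\log\beta=\frac4{pd}-(\frac8p+2)d^{-2}+O(d^{-3})$. Both estimates for $\beta$ follow.

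Next, $\Psi(t)=\int_0^\infty e^{-ts}u(s)\,ds$, where $u(s)=\frac s2+\frac s2\coth\frac s2$ is convex. Integrating by parts twice, we see that
$$
f(t)=t^2\Psi(t)=t+\frac12+\int_0^\infty e^{-ts}u''(s)\,ds
$$
is convex. The function $r(x)=\Gamma(x)\Gamma(5x)/\Gamma(3x)^2$ satisfies
$$
x^2(\log r)''(x)=f(x)+f(5x)-2f(3x)\geq0,
$$
so it is convex too. As $r(0^+)=\frac95$ and $r(1)=6$, we have $r(x)\leq\frac95+\frac{21}5x$ on $(0,1]$. Take $x=1/p$.
\end{proof}

The remaining facts are needed for Theorem \ref{symmetric}. Let $\gamma_n$ be the standard Gaussian measure and $N=-\Delta+\langle z,\nabla\rangle$. The operator $N$ acts as multiplication by $k$ on the Hermite polynomials of degree $k$, and $\int uNw\,d\gamma_n=\int\langle\nabla u,\nabla w\rangle\,d\gamma_n$. An even function has no component of degree one, so
\begin{equation}\label{evenPoincare}
\Var_{\gamma_n}u\leq\frac12\int|\nabla u|^2\,d\gamma_n\qquad\text{for even }u\in W^{1,2}(\gamma_n).
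\end{equation}
This is the form in which symmetry is used in \cite{CFM}.

\begin{thm}\label{transport}
Let $d\mu=e^{-V}dx$ be a probability on $\R^n$ with $V$ smooth and $\eps I\preceq\nabla^2V\preceq\eps^{-1}I$ for some $\eps>0$.
\begin{itemize}
\item[a)] There is a convex function $\varphi$, unique up to an additive constant, whose gradient pushes $\gamma_n$ forward to $\mu$ \cite{Br}. It is smooth \cite{CF}, and $\sqrt\eps\,I\preceq\nabla^2\varphi\preceq I/\sqrt\eps$ \cite{Ca}.
\item[b)] Let $L=\Delta-\langle\nabla V,\nabla\rangle$. Every $u\in C_c^\infty(\R^n)$ satisfies $\int\|\nabla^2u\|^2d\mu\leq\int(Lu)^2d\mu$, and the functions $Lu$ are dense among the functions of mean zero in $L^2(\mu)$ (see \cite{CFM}).
\end{itemize}
\end{thm}

\section{Some probabilistic estimates}\label{Estimates}

The aim of this section is to show that the weight $\psi$ changes the mean and the variance of $|P_HG|^2$ by a bounded amount only. In \cite{AB2} the weight is removed with H\"older's inequality, which causes the factor $\log(1+p)$. We use instead the classical formula
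\begin{equation}\label{fourier}
|s|=\frac2\pi\int_0^\infty(1-\cos ts)\,\frac{dt}{t^2}.
\end{equation}
Let $b(t)=1-|\E\cos(ty)|$, and let $\mathcal P$ be the set of the five centered polynomials in $g$
$$
g,\qquad gh,\qquad h,\qquad h^2-\E h^2,\qquad g^4-\E g^4 .
$$

\begin{lemma}\label{onevariable}
For $f\in\mathcal P$, $t\in\R$ and $1\leq p<\infty$ we have $|\E f(g)e^{\mathrm ity}|\leq C\sqrt{b(t)}$. If $f$ is even, then $|\E f(g)e^{\mathrm ity}|\leq Cb(t)$.
\end{lemma}

\begin{proof}
Choose $\eta=\pm1$ with $b(t)=\E(1-\eta\cos ty)$. We have $\E fe^{\mathrm ity}=\E f\,(e^{\mathrm ity}-\eta)$ and $\E|e^{\mathrm ity}-\eta|^2=2b(t)$. The first claim follows from the Cauchy--Schwarz inequality.

If $f$ is even, then $|\E fe^{\mathrm ity}|\leq C\,\E(1+g^4)(1-\eta\cos ty)$. Let $\delta=1-1/p$ and $U=|g|^p$, which has density $u^{1/p-1}e^{-u}/\Gamma(1/p)$. Then $1-\eta\cos ty=F(U)$ with $F(u)=1-\eta\cos(tu^\delta)$, and we must show that $\E g^4F(U)\leq C\,\E F(U)$. We claim that
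\begin{equation}\label{claim}
F(u)\leq Cu^2\int_1^2F(x)\,dx\qquad\text{for }u\geq2 .
\end{equation}
This is clear if $p=1$. Otherwise let $s(u)=\int_1^ux^{\delta-1}dx$ and write $F(u)=2\sin^2(as(u)+a')$ with real $a,a'$. Since $0<s'\leq1$ on $[1,\infty)$ and $s(2)\geq\log2>\frac12$,
$$
\frac12\int_1^2F\geq I_0:=\int_0^{1/2}\sin^2(as+a')\,ds\geq\frac14\Big(1-\Big|\frac{\sin(a/2)}{a/2}\Big|\Big)\geq c\min\{1,a^2\}.
$$
Pick $s_0\in[0,\frac12]$ with $\sin^2(as_0+a')\leq2I_0$. As $|s(u)-s_0|\leq u$, we get
$$
\sin^2(as(u)+a')\leq4I_0+2u^2\min\{1,a^2\}\leq Cu^2I_0,
$$
which is \eqref{claim}. Now $g^4\leq16$ when $U\leq2$, while
$$
\E g^4F(U)1_{\{U>2\}}\leq\frac C{\Gamma(1/p)}\int_1^2F\int_2^\infty u^6e^{-u}\,du\leq C'\,\E F(U)1_{\{1\leq U\leq2\}} .
$$
\end{proof}

\begin{lemma}\label{bounded}
For all $n\geq2$, $1\leq p<\infty$ and $\theta\in S^{n-1}$,
$$
|\Et A|+|\Et A^2-n\E h^2|+\Et T^4+|\Et AT^2|\leq C .
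$$
\end{lemma}

\begin{proof}
For $t>0$ put $b_j=b(t\theta_j)$, and for $I\subseteq\{1,\dots,n\}$ put
$$
w_I(t)=\prod_{j\in I}b_j\prod_{j\notin I}(1-b_j).
$$
These numbers are nonnegative and add up to $1$. By \eqref{fourier} and independence, $\E\psi\geq\frac2\pi\int_0^\infty(1-w_\emptyset)\,t^{-2}dt$. Hence the numbers
$$
\omega_I=\frac2{\pi\E\psi}\int_0^\infty w_I(t)\,\frac{dt}{t^2}\qquad\text{satisfy}\qquad\sum_{I\neq\emptyset}\omega_I\leq1 .
$$
If $I\neq\emptyset$ and $f_j\in\mathcal P$ for $j\in I$, then the product of the $f_j(g_j)$ is centered, and \eqref{fourier} gives
\begin{equation}\label{product}
\Big|\Et\prod_{j\in I}f_j(g_j)\Big|\leq\frac2{\pi\E\psi}\int_0^\infty\prod_{j\in I}\big|\E f_j(g)e^{\mathrm it\theta_jy}\big|\prod_{j\notin I}(1-b_j)\,\frac{dt}{t^2}.
\end{equation}
By Lemma \ref{onevariable}, this is at most $C\omega_I$ when $|I|\leq2$ and the $f_j$ are even. Thus, for even $f\in\mathcal P$,
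\begin{equation}\label{even}
\sum_i|\Et f(g_i)|\leq C\qquad\text{and}\qquad\sum_{i\neq j}|\Et h_ih_j|\leq C .
\end{equation}
This bounds $\Et A$, and also
\begin{equation}\label{Asquare}
\Et A^2-n\E h^2=\sum_i\Et(h_i^2-\E h^2)+\sum_{i\neq j}\Et h_ih_j .
\end{equation}

For $T^4$ we argue as in \cite{AB2}. Let $\E_\eps$ be the average over the signs of the $g_i$, with their moduli fixed. By the inequalities of Cauchy--Schwarz, Khintchine and Jensen,
$$
\E_\eps T^4\psi\leq C\Big(\sum_i\theta_i^2g_i^2\Big)^2\E_\eps\psi\leq C\sum_i\theta_i^2g_i^4\,\E_\eps\psi .
$$
So $\Et T^4\leq C\max_i\Et g_i^4\leq C'$ by \eqref{even}.

Finally,
\begin{align*}
AT^2=\sum_i\theta_i^2h_ig_i^2&+\sum_{i\neq k}\theta_i^2(\sigma^2h_k+h_ih_k)\\
&+2\sum_{i\neq j}\theta_i\theta_j(g_ih_i)g_j+\sum_{i,j,k\text{ distinct}}\theta_i\theta_jg_ig_jh_k .
\end{align*}
The first two sums have bounded expectation by \eqref{even}. In the other two, the factors with indices $i$ and $j$ contribute $C\sqrt{b_ib_j}$ to the integrand in \eqref{product}. Let $I'=\emptyset$ for the third sum and $I'=\{k\}$ for the fourth. We have $2|\theta_i\theta_j|\sqrt{b_ib_j}\leq\theta_i^2b_j+\theta_j^2b_i$ and
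$$
b_j\prod_{l\in I'}b_l\prod_{l\notin I'\cup\{i,j\}}(1-b_l)=w_{I'\cup\{j\}}+w_{I'\cup\{i,j\}} .
$$
So the expectation of each of these sums is, in absolute value, at most
$$
C\sum_i\theta_i^2\sum_{j,I'}\big(\omega_{I'\cup\{j\}}+\omega_{I'\cup\{i,j\}}\big)\leq C',
$$
since for fixed $i$ each set occurs at most twice in the inner sum.
\end{proof}

Since $\kappa(1)=1$, part b) of Theorem \ref{hyperplanes} requires the values of these bounded terms when $p$ is near $1$. Let $\eps_i=\signum(g_i)$ and
$$
R=\sum_i\theta_i\eps_i,\qquad R_4=\sum_{i,j,k,l\text{ distinct}}\theta_i\theta_j\theta_k\theta_l\,\eps_i\eps_j\eps_k\eps_l,\qquad\Eh F=\frac{\E F|R|}{\E|R|}.
$$
We also put $q=\sum_i\theta_i^4$ and $\rho=\Eh R^2-1$.

\begin{lemma}\label{signs}
We have $|\rho|\leq1$ and $12(q+\rho)+\Eh R_4\leq\frac{39}2$.
\end{lemma}

\begin{proof}
We may assume $\theta_1\geq\dots\geq\theta_n\geq0$. Let $R^{(i)}=R-\theta_i\eps_i$. The function $s\mapsto\E|R^{(i)}+s|$ is even and convex, and equals $\E|R|$ at $s=\theta_i$. Hence $\E|R^{(i)}|\leq\E|R|$ and
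$$
\E\eps_iR|R|=\int_{-\theta_i}^{\theta_i}\E|R^{(i)}+s|\,ds\leq\theta_i\big(\E|R|+\E|R^{(i)}|\big).
$$
Multiplying by $\theta_i$ and summing, we get $-1\leq\rho\leq\sum_i\theta_i^2\,\E|R^{(i)}|/\E|R|\leq1$. Let $x=\theta_1^2$. Since $\E|R|\geq\sqrt x$, $\E|R^{(1)}|\leq\sqrt{1-x}$ and $q\leq x$,
$$
q+\rho\leq x+(1-x)+\sqrt{x(1-x)}\leq\tfrac32 .
$$

To bound $\Eh R_4$ we use the argument of Lata\l a and Oleszkiewicz \cite{LO}. Let $f=|R|/\E|R|$, and let $f_k$ be the part of degree $k$ of its Walsh expansion. Then $f_0=1$ and $f_1=0$. The triangle inequality gives $\sum_i|R-2\theta_i\eps_i|\geq(n-2)|R|$, so that pointwise
$$
\sum_kkf_k=\frac1{2\E|R|}\sum_i\big(|R|-|R-2\theta_i\eps_i|\big)\leq f .
$$
Multiplying by $f$ and averaging gives $\sum_k(k-1)\E f_k^2\leq0$, whence $\E f_4^2\leq\frac13$. Also
$$
\E R_4^2=24\sum_{i,j,k,l\text{ distinct}}\theta_i^2\theta_j^2\theta_k^2\theta_l^2\leq24(1-q)^2 .
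$$
Thus $\Eh R_4=\E f_4R_4\leq3(1-q)$, and $12(q+\rho)+\Eh R_4\leq9(q+\rho)+3\rho+3\leq\frac{39}2$.
\end{proof}

\begin{lemma}\label{nearone}
Along any sequence of triples $(n,p,\theta)$ such that $n\to\infty$ and $n(p-1)$ stays bounded,
\begin{gather*}
\Et A=o(1),\qquad\Et A^2=n\E h^2+o(1),\qquad\Et T^2=2+\rho+o(1),\\
\Et AT^2=20+8\rho+o(1),\qquad\Et T^4\leq\tfrac{63}2+o(1).
\end{gather*}
\end{lemma}

\begin{proof}
We may assume $p\leq2$. Then $\E(\psi-|R|)^2\leq\E(|g|^{p-1}-1)^2\leq C(p-1)^2$, and $\E|R|\geq c$ by Khintchine's inequality. So, far enough along the sequence, $\E\psi\geq c/2$ and
$$
|\Et F-\Eh F|\leq C(p-1)(\E F^2)^{1/2}.
$$
Each of $A$, $T^2$, $T^4$, $AT^2$ and $\sum_i(h_i^2-\E h^2)$ has $L^2$ norm $O(\sqrt n)$. For these variables we may therefore replace $\Et$ by $\Eh$, with an error $o(1)$.

Under $\Eh$ the moduli $|g_i|$ keep their joint law and are independent of the signs, and $\E|g|^k\to k!$. Thus $A$ and $\sum_i(h_i^2-\E h^2)$ have mean zero. Since $\rho=\sum_{i\neq j}\theta_i\theta_j\Eh\eps_i\eps_j$,
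\begin{align*}
\Eh T^2&=\sigma^2+\rho(\E|g|)^2=2+\rho+o(1),\\
\Eh AT^2&=\E h^2+2\rho\,\E|g|\,\E h|g|=20+8\rho+o(1).
\end{align*}
The first four cumulants of $|g|$ tend to $1,1,2,6$. Conditioning on the signs, we obtain
$$
\Eh T^4=\Eh\Big(R^4+6R^2+8R\sum_i\theta_i^3\eps_i+3+6q\Big)+o(1).
$$
Expanding in Walsh functions gives $R^4+8R\sum_i\theta_i^3\eps_i=3+6q+6(R^2-1)+R_4$. Hence $\Eh T^4=12+12(q+\rho)+\Eh R_4+o(1)$, and Lemma \ref{signs} applies.

By \eqref{Asquare}, it remains to prove that $\sum_{i\neq j}|\Et h_ih_j|\to0$. This sum vanishes if $p=1$. If $p>1$, then
$$
\big|\E he^{\mathrm it\theta_iy}\big|=\big|\E h\,(\cos(t\theta_iy)-\cos(t\theta_i))\big|\leq\tfrac12t^2\theta_i^2\,\E|h||y^2-1|\leq C(p-1)t^2\theta_i^2 .
$$
We sum \eqref{product} over $i\neq j$. For $t\leq t_0$ we use the last estimate, and for $t>t_0$ we use Lemma \ref{onevariable} and $\sum_Iw_I=1$. This gives the bound $C(p-1)^2t_0^3+C/t_0$. Choose $t_0=(p-1)^{-1/2}$.
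\end{proof}

\section{The variance inequality on hyperplane projections of $B_p^n$}\label{ProofHyperplanes}

\begin{proof}[Proof of Theorem \ref{hyperplanes}]
Since $\E|X|^2\leq d\lambda_X^2$, only the first inequality of each part needs proof. For finite $p$, the quantities in \eqref{ratio} are
\begin{align*}
m&=n\sigma^2+\Et A-\Et T^2,\\
v&=\Et A^2-(\Et A)^2-2\big(\Et AT^2-\Et A\,\Et T^2\big)+\Et T^4-(\Et T^2)^2 .
\end{align*}

Let us prove a). By Lemma \ref{bounded}, $m=d\sigma^2+O(1)$ and $v=d\,\E h^2+O(1)$. So, if $n$ exceeds an absolute constant,
$$
\frac v{m^2}=\frac{\kappa(p)+4/p}d+O(d^{-2}).
$$
By \eqref{ratio} and Lemma \ref{gamma},
$$
\frac{\Var|X|^2}{(\E|X|^2)^2}=\frac{\kappa(p)}d+O(d^{-2}).
$$
The left side is always at most $\frac{11}2$ by Theorem \ref{symmetric}, so the remaining dimensions are covered by enlarging $C$. The case $p=\infty$ follows by letting $p\to\infty$ with $n$ and $\theta$ fixed.

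Now suppose that b) fails along a sequence of triples $(n,p,\theta)$ with $n\to\infty$. By a) and Lemma \ref{gamma}, $1<\frac45+\frac1{5p}+\frac Cn$. Hence $n(p-1)$ is eventually bounded, and Lemma \ref{nearone} applies. Since $\sigma^2\to2$ and $\E h^2\to20$, it gives $m=d\sigma^2-\rho+o(1)$ and
\begin{align*}
v&\leq d\,\E h^2+20-2(20+8\rho)+\tfrac{63}2-(2+\rho)^2+o(1)\\
&\leq\Big(1+\frac4p\Big)d\sigma^4-20\rho+\frac{15}2+o(1),
\end{align*}
where we used $\kappa(p)\leq1$. On the other hand, by \eqref{ratio} and Lemma \ref{gamma}, the failure of b) means that
\begin{align*}
v>\Big(\Big(1+\frac1d\Big)\beta-1\Big)m^2&=\Big(\frac{1+4/p}d+\frac{2+o(1)}{d^2}\Big)\big(d\sigma^2-\rho+o(1)\big)^2\\
&=\Big(1+\frac4p\Big)d\sigma^4-20\rho+8+o(1).
\end{align*}
The two estimates are incompatible.
\end{proof}

\begin{rmk}
The first inequality in b) does need a restriction on $n$. For $n=3$, $p=1$ and $\theta=(1,1,0)/\sqrt2$, the projection is a rhombus with $\E|X|^2=\frac14$, $\Var|X|^2=\frac{23}{720}$ and $\lambda_X^2=\frac16$. Thus $\Var|X|^2>\frac12(\E|X|^2)^2$, although \eqref{variance} still holds with $C=1$.
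\end{rmk}

\section{Symmetric log-concave vectors and projections of any codimension}\label{ProofSymmetric}

We follow the plan of Chen and Klartag \cite{CK}: to bound the variance by a Stein kernel, and to bound the kernel by differentiating a Monge--Amp\`ere equation and using the symmetry of the third derivatives. They work with the moment map. We work with the Brenier map from $\gamma_n$, because then \eqref{evenPoincare} is available. The diffusion operator attached to a Brenier map was studied in \cite{Ko} and \cite{KK}, and transport from the Gaussian measure has recently been applied to the slicing problem in \cite{O} and \cite{KM}.

Until the proof of Theorem \ref{symmetric}, $X$ has a law $\mu$ as in Theorem \ref{transport}, with $V$ even. We realize it as $X=\nabla\varphi$ on $(\R^n,\gamma_n)$, so $\E$ is integration with respect to $\gamma_n$. By uniqueness, $\varphi$ is even. Let
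$$
\Sigma=M_X,\qquad J=\nabla^2\varphi,\qquad K=(1+N)^{-1}J=\int_0^\infty e^{-t}e^{-tN}J\,dt,
$$
where $N$ acts on each entry. Both $J$ and $K$ are even, bounded fields of symmetric matrices, and $NK=J-K$. For a matrix field $F$ we write $\|\nabla F\|^2=\sum_k\|\partial_kF\|^2$.

The first lemma combines the usual Stein kernel of a function of a Gaussian vector (see \cite{Ch}) with the duality argument of \cite{K} and \cite{BaK}.

\begin{lemma}\label{stein}
We have $\E KJ=\Sigma$. For every symmetric orthogonal matrix $O$,
$$
\Var\langle OX,X\rangle\leq4\,\E\|KJ\|^2 .
$$
\end{lemma}

\begin{proof}
Since $\nabla N^{-1}=(1+N)^{-1}\nabla$ on centered functions, the $i$-th row of $K$ is $\nabla N^{-1}X_i$. So, for smooth $f$ with bounded gradient,
$$
\E X_if(X)=\E\big\langle\nabla N^{-1}X_i,\nabla(f\circ\nabla\varphi)\big\rangle=\sum_l\E(KJ)_{il}\,\partial_lf(X).
$$
Linear functions $f$ give $\E KJ=\Sigma$. For $u\in C_c^\infty(\R^n)$, integration by parts and this identity give
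$$
-\E\langle OX,X\rangle Lu(X)=2\,\E\langle OX,\nabla u(X)\rangle=2\,\E\langle OKJ,\nabla^2u(X)\rangle .
$$
By Theorem \ref{transport} b), the right side is at most $2(\E\|KJ\|^2)^{1/2}\|Lu\|_{L^2(\mu)}$. The density of the functions $Lu$ completes the proof.
\end{proof}

The next lemma is where the convexity of $V$ restricts the Brenier map.

\begin{lemma}\label{mongeampere}
We have $\E\|\nabla J\|^2<\infty$. If $\Lambda=\E\sum_k(\partial_kJ)^2$, then for every constant matrix $B\succeq0$,
$$
\frac{11}8\,\E\|J^2-\E J^2\|^2\leq\|B+\E J^2\|^2-7\langle B,\Lambda\rangle .
$$
\end{lemma}

\begin{proof}
Write $J^{kl}$ for the entries of $J^{-1}$ and $V_l=\partial_lV\circ\nabla\varphi$. The change of variables formula reads $\log\det J=V\circ\nabla\varphi-\frac12|z|^2+\text{const}$. Differentiating once, we get
$$
\tr(J^{-1}\partial_iJ)=\sum_lJ_{il}V_l-z_i,\qquad\text{hence}\qquad\sum_k(\partial_k-z_k)J^{kl}=-V_l .
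$$
Thus the operator $\mathcal L=\sum_{k,l}J^{kl}\partial_{kl}-\sum_lV_l\partial_l$ satisfies $\E u\mathcal Lw=-\E\sum_{k,l}J^{kl}\partial_ku\,\partial_lw$ for smooth $u,w$ with $u$ compactly supported. Differentiating once more,
$$
\mathcal LJ+I=Q+J(\nabla^2V\circ\nabla\varphi)J,\qquad Q_{ij}=\tr(J^{-1}\partial_iJ\,J^{-1}\partial_jJ).
$$
The last term of the first identity is positive semidefinite. So every smooth, compactly supported field $F\succeq0$ satisfies
\begin{equation}\label{test}
\E\tr F\geq\E\Big(\langle F,Q\rangle+\sum_{k,l}J^{kl}\langle\partial_kF,\partial_lJ\rangle\Big).
\end{equation}
Let $\chi_r(z)=\chi(z/r)$, $r\geq1$, where $0\leq\chi\leq1$ is smooth, compactly supported and equal to $1$ near the origin. Take $F=\chi_r^2I$. Since $\tr Q\geq\eps\|\nabla J\|^2$, we get
$$
\eps\,\E\chi_r^2\|\nabla J\|^2\leq n+C_{n,\eps}\big(\E\chi_r^2\|\nabla J\|^2\big)^{1/2}.
$$
Hence $\E\|\nabla J\|^2<\infty$. By dominated convergence applied to $\chi_r^2F$, inequality \eqref{test} then holds for $F=(B+J^2)^2$.

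We estimate the integrand on the right of \eqref{test} for this $F$ at a fixed point. Choose an orthonormal basis in which $J$ is diagonal there, with eigenvalues $a_i>0$. Put
$$
t_{ijk}=\partial_{ijk}\varphi,\qquad s_{ijk}=\sum_lB_{il}t_{ljk},\qquad r_{ijk}=s_{ijk}+a_i^2t_{ijk}.
$$
The tensor $t$ is symmetric, and $s,r$ are symmetric in $j,k$. Also $(\partial_kJ^2)_{ij}=(a_i+a_j)t_{ijk}$. In the term with indices $(i,j,k)$ we drop the indices and write $(a,b,c)=(a_i,a_j,a_k)$. The integrand equals
$$
\mathcal I=\sum_{i,j,k}\Big(\frac{r^2}{bc}+2\,\frac{a+b}c\,rt\Big)=\sum_{i,j,k}\frac{r^2+wrt}{bc},\qquad w=a(b+c)+b^2+c^2,
$$
where we symmetrized in $j,k$. With $\ell=2a^2+a(b+c)-5bc$, expanding both sides shows that
\begin{align*}
r^2+wrt={}&\Big(s+\frac\ell2t\Big)^2+\frac34a^2(b-c)^2t^2+(b-c)^2st\\
&+7bc\,st+bc\Big(6a^2+\frac52a(b+c)-\frac{25}4bc\Big)t^2 .
\end{align*}
The first two terms are nonnegative. So is the third after summing over $i$, because $B\succeq0$ gives $\sum_is_{ijk}t_{ijk}\geq0$ for each $j,k$.

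Let $\alpha=\sum a_i^2t_{ijk}^2$ and $\alpha'=\sum a_ia_jt_{ijk}^2$. By the symmetry of $t$ we have $\alpha'\leq\alpha$, $\|\nabla(J^2)\|^2=2(\alpha+\alpha')$, and
$$
\mathcal I-7\sum_{i,j,k}st\geq6\alpha-\frac54\alpha'\geq\frac{19}8(\alpha+\alpha')=\frac{19}{16}\|\nabla(J^2)\|^2 .
$$
Moreover $\sum st=\langle B,\sum_k(\partial_kJ)^2\rangle$. We take expectations and apply \eqref{evenPoincare} to the entries of $J^2$. Then \eqref{test} yields
$$
\|B+\E J^2\|^2+\E\|J^2-\E J^2\|^2\geq7\langle B,\Lambda\rangle+\frac{19}8\,\E\|J^2-\E J^2\|^2 .
$$
\end{proof}

Now put
$$
D=\E J^2-\Sigma,\qquad D'=\Sigma-\E K^2,\qquad W=\Lambda-3D .
$$
Let $\nabla\varphi=\sum_k\Phi_k$ be the Hermite expansion, in which only odd degrees $k$ appear, and let $\Sigma_k=\E\Phi_k\Phi_k^T\succeq0$. The matrices $J$ and $K$ are the Jacobians of $\sum_k\Phi_k$ and $\sum_k\Phi_k/k$. Therefore
$$
\Sigma=\sum_k\Sigma_k,\qquad\E J^2=\sum_kk\Sigma_k,\qquad\E K^2=\sum_k\frac{\Sigma_k}k,\qquad\Lambda=\sum_kk(k-1)\Sigma_k .
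$$
As $k=2$ does not occur, we obtain
\begin{equation}\label{order}
\begin{gathered}
D\succeq0,\qquad W=\sum_k(k-1)(k-3)\Sigma_k\succeq0,\\
D'-\frac D3+\frac W9=\sum_k\frac{(k-1)(k-3)^2}{9k}\Sigma_k\succeq0 .
\end{gathered}
\end{equation}

\begin{lemma}\label{kernel}
We have
$$
\frac34\,\E\|KJ-\Sigma\|^2\leq\langle\Sigma,D\rangle-\langle D',D+D'\rangle+\frac16\,\E\|J^2-\E J^2\|^2 .
$$
\end{lemma}

\begin{proof}
Consider the centered fields $U=K^2-\E K^2$, $Y=J^2-\E J^2$ and $Z=KJ-\Sigma$. Since $\|KJ\|^2=\langle K^2,J^2\rangle$,
\begin{equation}\label{first}
\|\Sigma\|^2+\E\|Z\|^2=\langle\Sigma-D',\Sigma+D\rangle+\E\langle U,Y\rangle .
\end{equation}
At a given point, take an orthonormal basis of eigenvectors of $K$, with eigenvalues $\nu_i$. Then
$$
\langle\partial_k(K^3),\partial_kK\rangle=\sum_{i,j}(\nu_i^2+\nu_i\nu_j+\nu_j^2)(\partial_kK)_{ij}^2\geq\frac34\|\partial_k(K^2)\|^2 .
$$
Using $NK=J-K$ and \eqref{evenPoincare}, we deduce
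$$
\E\langle K^2,KJ\rangle-\E\|K^2\|^2=\E\langle K^3,NK\rangle\geq\frac34\,\E\|\nabla(K^2)\|^2\geq\frac32\,\E\|U\|^2 .
$$
Separating the means, this becomes
\begin{equation}\label{second}
0\leq\langle\Sigma-D',D'\rangle+\E\langle U,Z\rangle-\frac52\,\E\|U\|^2 .
\end{equation}
Adding \eqref{first} and \eqref{second},
$$
\E\|Z\|^2\leq\langle\Sigma,D\rangle-\langle D',D+D'\rangle+\E\Big(\langle U,Y\rangle+\langle U,Z\rangle-\frac52\|U\|^2\Big).
$$
To finish, use $\langle U,Y\rangle\leq\frac32\|U\|^2+\frac16\|Y\|^2$ and $\langle U,Z\rangle\leq\|U\|^2+\frac14\|Z\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{symmetric}]
Assume first that $X$ is as above. Lemma \ref{mongeampere} with $B=3D$ gives
$$
\frac16\,\E\|J^2-\E J^2\|^2\leq\frac4{33}\Big(\|\Sigma\|^2+8\langle\Sigma,D\rangle-47\|D\|^2-21\langle D,W\rangle\Big).
$$
From $\|D'-D/3\|^2\geq0$ and \eqref{order},
$$
\langle D',D+D'\rangle\geq\frac53\langle D',D\rangle-\frac19\|D\|^2\geq\frac49\|D\|^2-\frac5{27}\langle D,W\rangle .
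$$
We insert both estimates in Lemma \ref{kernel}. The terms with $\langle D,W\rangle\geq0$ have total coefficient $\frac5{27}-\frac{84}{33}<0$ and can be dropped. We are left with
\begin{align*}
\frac34\,\E\|KJ-\Sigma\|^2&\leq\frac{12\|\Sigma\|^2+195\langle\Sigma,D\rangle-608\|D\|^2}{99}\\
&\leq\frac1{99}\Big(12+\frac{195^2}{4\cdot608}\Big)\|\Sigma\|^2\leq\frac9{32}\|\Sigma\|^2 .
\end{align*}
Hence $\E\|KJ\|^2\leq\frac{11}8\|\Sigma\|^2$. By Lemma \ref{stein}, for every symmetric orthogonal $O$,
\begin{equation}\label{orthogonal}
\Var\langle OX,X\rangle\leq\frac{11}2\tr(M_X^2).
\end{equation}

Let now $X$ be any symmetric log-concave vector. Convolving its density with a Gaussian density of covariance $\delta I$ gives a smooth even potential with $0\preceq\nabla^2V\preceq I/\delta$. Multiplying by $e^{-\eta|x|^2/2}$ and normalizing, we obtain a measure of the kind treated above. The moments of order at most four converge when $\eta\to0$ and then $\delta\to0$. So \eqref{orthogonal} holds for $X$.

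For a general $B$ we use a change of variables from \cite{L}. By linear invariance and continuity, we may assume that $M_X=I$ and that $B$ is invertible. Write $B=O|B|$ with $O=\signum(B)$. The vector $X'=|B|^{1/2}X$ has covariance $|B|$, and $\langle OX',X'\rangle=\langle BX,X\rangle$. Applying \eqref{orthogonal} to $X'$ gives $\Var\langle BX,X\rangle\leq\frac{11}2\tr(B^2)$, as required.

For the lower bound, let $N=1+k(n-1)$. Consider the map $\R^N\to\R^n$ that keeps the first coordinate, and replaces each of the $n-1$ following blocks of $k$ coordinates by its sum divided by $\sqrt k$. Its rows are orthonormal, so it is an orthogonal projection followed by an isometry. It maps $B_1^N$ onto the convex hull of $\pm e_1$ and $\pm e_i/\sqrt k$, $2\leq i\leq n$. If $X$ is uniform on this body and $\xi$ is uniform on $B_1^n$, then as $k\to\infty$
$$
\frac{\Var|X|^2}{\lambda_X^2\,\E|X|^2}\longrightarrow\frac{\E\xi_1^4}{(\E\xi_1^2)^2}-1=\frac{6(n+1)(n+2)}{(n+3)(n+4)}-1 .
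$$
This tends to $5$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bodies}]
We use a variant of the cone construction in \cite{CK}. Let $\zeta$ be independent of $X$, with density $s^ne^{-s}/n!$ on $(0,\infty)$. The density of $\zeta X$ is proportional to the exponential of minus the norm of the body. So $\zeta X$ is symmetric and log-concave, with covariance $(n+1)(n+2)I$. By Theorem \ref{symmetric},
$$
(n+1)(n+2)(n+3)(n+4)\,\E|X|^4=\E|\zeta X|^4\leq(n+1)^2(n+2)^2\Big(n^2+\frac{11}2n\Big).
$$
Solving for $\E|X|^4$ and subtracting $n^2$ gives the result.
\end{proof}

\end{document}
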